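\documentclass[11pt]{amsart}

\usepackage[top=1.1in, bottom=1.1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\MinResLoc}{\operatorname{MinResLoc}}
\newcommand{\ordRes}{\operatorname{ordRes}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\widevec}[1]{\overrightarrow{#1}}

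\numberwithin{equation}{section}

\begin{document}

\title[Stationarity of minimal resultant loci]{A short proof of the stationarity of minimal resultant loci for non-archimedean polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nie and Okuyama proved that, for a non-archimedean polynomial $P$ of degree $d>1$, Rumely's minimal resultant locus of the iterate $P^j$ is one and the same point for all $j\ge d-1$. We give a short proof by reading the sign of the slope of the resultant function off the equilibrium measure. The proof identifies the point and replaces $d-1$ by the optimal bound, which is asymptotic to $d\log 2$. We also give short proofs of their theorems on the resultant measures on Trucco's trees, on the barycenters of these measures, and on their equidistribution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a complete and algebraically closed field with a non-trivial non-archimedean absolute value, and $\cO_K$ is its valuation ring. The characteristic and the residue characteristic are arbitrary. The Berkovich projective line $\sP^1$ over $K$ is a tree, ordered by a non-strict partial order $\prec$ with maximum $\infty$. We write
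\begin{gather*}
 \sB_\xi:=\{x\in\sP^1:x\prec\xi\}
\end{gather*}
for the closed ball below a point $\xi$, and $\rho$ for the hyperbolic metric on $\sH^1:=\sP^1\setminus\bP^1(K)$.

Rumely \cite{Rumely15,Rumely17} encoded the resultants of all conjugates of a rational function $\phi$ in a convex function $\ordRes_\phi$ on $\sH^1$. He showed that its minimum locus $\MinResLoc_\phi$ detects the conjugates having semistable reduction. Okuyama \cite{Okuyama20} attached to $\phi$ and to each non-trivial finite subtree $\Gamma$ a signed measure $\nu_{\phi,\Gamma}$ of total mass $1$, the \emph{resultant measure}. We denote its barycenter by $\BC(\nu_{\phi,\Gamma})$. The definitions are recalled in Section \ref{sec:pre}.

Let $P\in K[z]$ have degree $d>1$, equilibrium measure $\mu_P$, and Julia set $\sJ_P:=\supp\mu_P$. The \emph{base point} $\xi_P$ is the least point whose ball contains $\sJ_P$ (Rivera-Letelier \cite{Rivera03}, see Subsection \ref{sec:base}), and \emph{Trucco's trees} \cite{Trucco14} are
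\begin{gather*}
 \Gamma_n:=P^{-n}([\xi_P,\infty])\quad(n\ge 0)\qquad\text{and}\qquad
 \Gamma_\infty:=\bigcup_{x\in\sJ_P}[x,\infty].
\end{gather*}
By a study of the measures $\nu_{P^j,\Gamma_n}$, Nie and Okuyama \cite{NO} found that $\MinResLoc_{P^j}$ does not depend on $j\ge d-1$. Our purpose is to give a simple proof of their theorem, which is contained in Theorem \ref{thm:minres} below. The other four main results of \cite{NO} cost little more, so we prove them as well. Each of Theorems \ref{thm:support}--\ref{thm:equi} contains the theorem with the same number in \cite{NO}.

The first two theorems describe the measures and their barycenters. Here $v_{\Gamma}(\xi)$ is the valency of a tree $\Gamma$ at $\xi$.

\begin{thm}\label{thm:support}
For $j\ge 1$, $n\ge 0$, and $\xi\in\Gamma_n$,
\begin{gather*}
 (d^j-1)\cdot\nu_{P^j,\Gamma_n}(\{\xi\})=
 \begin{cases}
 0 & \text{if }\xi=\infty,\\
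 v_{\Gamma_n}(\xi)-2 & \text{if }v_{\Gamma_n}(\xi)\ge 2,\\
 \deg_{\xi}(P^j)-1 & \text{if }v_{\Gamma_n}(\xi)=1,\ \xi\neq\infty,\text{ and }\xi\prec P^j(\xi),\\
 -1 & \text{if }v_{\Gamma_n}(\xi)=1\text{ and }\xi\not\prec P^j(\xi).
 \end{cases}
\end{gather*}
\end{thm}

\begin{thm}\label{thm:bary}
Fix $j\ge 1$. For every $n\ge 0$, we have $\BC(\nu_{P^j,\Gamma_n})=[\xi_n,\eta_n]$, where the possibly equal points $\xi_n,\eta_n$ lie in $\supp\nu_{P^j,\Gamma_n}$ and satisfy $\xi_{n+1}\prec\xi_n\prec\eta_n\prec\xi_P$.
\end{thm}

To state the main theorem, put
\begin{gather*}
 j_d:=\min\{j\ge 1:2(d-1)^j\le d^j\}=\Bigl\lceil\frac{\log 2}{\log(d/(d-1))}\Bigr\rceil.
\end{gather*}
Bernoulli's inequality gives $j_d\le d-1$, and $j_d\sim d\log 2$ as $d\to\infty$.

\begin{thm}\label{thm:minres}
Let $P\in K[z]$ have degree $d>1$.
\begin{enumerate}[{\em (i)}]
\item For every $j\ge 1$, $\MinResLoc_{P^j}$ is an interval $[\xi_\infty,\eta_\infty]\subset\Gamma_\infty$ with $\xi_\infty\prec\eta_\infty\prec\xi_P$. It is the Hausdorff limit in $(\sH^1,\rho)$ of $\BC(\nu_{P^j,\Gamma_n})$ as $n\to\infty$.
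\item There is a least point $\xi_*\in\sP^1$ such that $\mu_P(\sB_{\xi_*})>1/2$. It is a type {\em II} point of $\Gamma_{j_d-1}\subset\Gamma_{d-2}$, and
\begin{gather*}
 \BC(\nu_{P^j,\Gamma_n})=\MinResLoc_{P^j}=\{\xi_*\}\quad\text{whenever }j\ge j_d\text{ and }n\ge j_d-1.
\end{gather*}
\end{enumerate}
\end{thm}

In \cite{NO}, the range in (ii) is $j\ge d-1$ and $n\ge j-1$, and the point is not described in terms of $\mu_P$. The bound $j_d$ is optimal for every $d$ and every $K$ (Subsection \ref{sec:example}). In moduli-theoretic terms, (ii) has the following consequence.

\begin{thm}\label{thm:stationary}
There is a coset in $\PGL(2,\cO_K)\backslash\PGL(2,K)$ such that, for every $j\ge j_d$, the conjugate $M\circ P^j\circ M^{-1}$ has semistable reduction exactly when $M$ lies in this coset.
\end{thm}

One calls $P$ \emph{simple} if $\mu_P=\delta_{\xi_P}$, and \emph{tame} if $\{\xi\in\sP^1:\deg_\xi(P)>1\}$ is a finite subtree.

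\begin{thm}\label{thm:equi}
Fix $j\ge 1$. If $P$ is non-simple and tame, then the positive part, the negative part, and the total variation of $\nu_{P^j,\Gamma_n}$, each divided by its total mass, converge weakly to $\mu_P$ as $n\to\infty$. If $P$ is simple, then $\nu_{P^j,\Gamma_n}=\mu_P$ for all $n\ge 0$.
\end{thm}

The stationarity comes from one observation. For non-simple $P$ and $j\ge j_d$, the slope of $\ordRes_{P^j}$ towards $\infty$ at a point $\xi$ of type II or III is never zero, and it is positive exactly when $\mu_P(\sB_\xi)>1/2$. This condition does not involve $j$, so neither does the minimum locus. The argument in \cite{NO}, which is the only earlier proof that we know, first computes the measures $\nu_{P^j,\Gamma_n}$, follows their barycenters to the limit, and excludes Fatou components. It then compares the end points of the loci for different $j$ in three steps, using directional and surplus local degrees. Our proof of the stationarity needs none of this, and the statements on barycenters follow afterwards by retracting $\MinResLoc_{P^j}$ to $\Gamma_n$.

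The ingredients have antecedents. The closest is DeMarco's proof \cite[Theorem 1.2]{DeMarco08} that finitely many blow-ups resolve all iterate maps on the compactified moduli space of \emph{complex} polynomials. Working on the trees of DeMarco and McMullen \cite{DM08}, she bounds masses by powers of $(d-1)/d$, chooses $N$ with $((d-1)/d)^{N-1}<1/2$, and uses divisibility by $d$ to pass from semistability to stability. Our Lemma \ref{lem:key} and Subsection \ref{sec:stationary} use the same numerical mechanism, and the bound $(d-1)^j$ and a divisibility argument also occur in \cite[Section 7]{NO}. Jacobs \cite{Jacobs} related $\MinResLoc_{\phi^j}$ asymptotically to the barycenter of the equilibrium measure for rational functions $\phi$. Section \ref{sec:resultant} specializes to polynomials a computation of Rumely \cite{Rumely15} and the slope formulas of Okuyama \cite{Okuyama20,Okuyama24}, with direct proofs. For stationarity in the case of quadratic rational functions, see \cite{Okuyama26}.

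\subsection*{Organization of this paper}
Section \ref{sec:pre} lists the facts that we quote, none of which is taken from \cite{NO}. Sections \ref{sec:resultant} and \ref{sec:tree} contain the lemmas on resultants and on Trucco's trees, and Sections \ref{sec:support}--\ref{sec:equi} prove the theorems in order. The proof that $\MinResLoc_{P^j}=\{\xi_*\}$ is in Subsection \ref{sec:stationary}, and it can be read directly after Subsection \ref{sec:formula} and Section \ref{sec:tree}.

\section{Background}\label{sec:pre}

For the standard material in the first two subsections, see \cite{Baker10,Benedetto19,Favre10}.

\subsection{Berkovich projective line and polynomials}
A point $x\in\sP^1\setminus\{\infty\}$ is a multiplicative seminorm $|\cdot|_x$ on $K[z]$, and a polynomial $f$ acts by $|g|_{f(x)}=|g\circ f|_x$. The supremum norm on the disk $\{|z-a|\le r\}$, $r>0$, is denoted by $\xi_{a,r}$ and called a \emph{disk point}. These are the points of types II and III, and $\xi_g:=\xi_{0,1}$ is the Gauss point. We have
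\begin{gather*}
 \sB_{\xi_{a,r}}=\{x:|z-a|_x\le r\}\quad\text{and}\quad\rho(\xi_{a,r},\xi_{a,s})=|\log(s/r)|.
\end{gather*}
The points above any $\xi$ form the interval $[\xi,\infty]$, whose interior consists of disk points. The balls $\sB_\xi$ are compact, and $\sB_\xi$ meets $\sB_\eta$ only if $\xi$ and $\eta$ are comparable.

For a tangent direction $\vec v$ at $\xi$, let $U(\vec v)$ be the corresponding component of $\sP^1\setminus\{\xi\}$, and let $\rd_{\vec v}$ be the derivative along $\vec v$ with respect to $\rho$. The direction towards $\infty$ is $\widevec{\xi\infty}$. Zeros, fixed points, and preimages are counted with multiplicity.

\begin{fact}\label{fact:poly}
Let $f\in K[z]$ be non-constant, and let $\xi\in\sP^1$.
\begin{enumerate}[(i)]
\item The map $f$ preserves types and restricts to an increasing homeomorphism $[\xi,\infty]\to[f(\xi),\infty]$. If $\xi\prec\eta$ are disk points, then $\rho(f(\xi),f(\eta))\ge\deg_\xi(f)\rho(\xi,\eta)$.
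\item The map $f:\sB_\xi\to\sB_{f(\xi)}$ is onto and $\deg_\xi(f)$-to-one. In particular, the local degree is non-decreasing in $\xi$ and multiplicative under composition, and $(f^*\sigma)(\sB_\xi)=\deg_\xi(f)\,\sigma(\sB_{f(\xi)})$ for every Radon measure $\sigma$.
\item As a function of $\log r$, $\log|f|_{\xi_{a,r}}$ is continuous and piecewise affine. Its right derivative is the number of zeros of $f$ in $\sB_{\xi_{a,r}}$.
\end{enumerate}
\end{fact}

\subsection{Equilibrium measure}
For every $\xi\in\sH^1$, the measures $d^{-n}(P^n)^*\delta_\xi$ converge weakly to the probability measure $\mu_P$. One has $P^*\mu_P=d\cdot\mu_P$ and $P(\sJ_P)=\sJ_P$.

\subsection{Minimal resultant locus}
Let $f\in K(z)$ have degree $D>1$. For $M\in\PGL(2,K)$, represent $M\circ f\circ M^{-1}$ by a pair $(F,G)$ of binary forms of degree $D$ whose coefficients have maximal absolute value $1$. Then $\ordRes_f(M^{-1}(\xi_g)):=-\log|\Res(F,G)|\ge 0$.

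\begin{fact}[Rumely {\cite[Theorem 1.1]{Rumely15}, \cite[Theorem C]{Rumely17}}]\label{fact:rumely}
\leavevmode
\begin{enumerate}[(i)]
\item The function $\ordRes_f$ extends continuously to $(\sH^1,\rho)$, and is convex and piecewise affine on each interval. Its minimum locus $\MinResLoc_f$ is a type II point or an interval with type II end points. It is a point if the minimum is $0$.
\item The conjugate $M\circ f\circ M^{-1}$ has semistable reduction if and only if $M^{-1}(\xi_g)\in\MinResLoc_f$.
\end{enumerate}
\end{fact}

\subsection{Resultant measures and barycenters}\label{sec:defmeasure}
Let $\Gamma$ be the tree spanned by $\infty$ and a non-empty finite set of disk points, and let $T_\xi\Gamma$ be the set of directions of $\Gamma$ at $\xi$. The retraction $r_\Gamma:\sP^1\to\Gamma$ sends $x$ to the least point of $[x,\infty]\cap\Gamma$. The function $h_f:=\ordRes_f/(2D(D-1))$ is the hyperbolic resultant function of \cite{Okuyama20,NO}, up to an additive constant. The resultant measure is the sum of its Laplacian on $\Gamma$ and the valency measure of $\Gamma$. That is, it is the finitely supported measure given by
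\begin{gather}\label{eq:defnu}
 \nu_{f,\Gamma}(\{\xi\}):=\sum_{\vec v\in T_\xi\Gamma}\rd_{\vec v}h_f+\frac{2-v_\Gamma(\xi)}{2}
 =1+\sum_{\vec v\in T_\xi\Gamma}\Bigl(\rd_{\vec v}h_f-\frac12\Bigr),\quad\xi\in\Gamma.
\end{gather}
At $\xi=\infty$, one uses the constant slope of $h_f|\Gamma$ near $\infty$. The barycenter $\BC(\nu_{f,\Gamma})$ is the set of $\xi\in\Gamma$ such that $\nu_{f,\Gamma}(U(\vec v))\le 1/2$ for all $\vec v\in T_\xi\Gamma$.

\section{Resultant functions and resultant measures for a polynomial}\label{sec:resultant}

In this section, $f\in K[z]$ has degree $D>1$ and leading coefficient $c$.

\subsection{The resultant function and its slope}\label{sec:formula}
At every disk point $\xi=\xi_{a,r}$,
\begin{gather}\label{eq:ordres}
 \frac{\ordRes_f(\xi)}{2D}=\log\max\{r,|f-a|_\xi\}-\frac{D+1}{2}\log r-\frac{\log|c|}{2}.
\end{gather}
To see this, we may assume by continuity that $r=|b|$ with $b\in K^\times$. The conjugate $g(z):=(f(a+bz)-a)/b$ is represented by $(Y^Dg(X/Y),Y^D)$. This pair has resultant $\pm(cb^{D-1})^D$, and its coefficients have maximal absolute value $\max\{1,|f-a|_\xi/r\}$. Since the resultant is homogeneous of degree $2D$, we get \eqref{eq:ordres}.

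Let the integer $w_f(\xi)$ be the right derivative of $\log\max\{r,|f-a|_{\xi_{a,r}}\}$ with respect to $\log r$. Then
\begin{gather}\label{eq:slope}
 \rd_{\widevec{\xi\infty}}\ordRes_f=D\cdot\bigl(2w_f(\xi)-D-1\bigr),
\end{gather}
so $w_f(\xi)$ does not depend on the center $a$. We call a disk point $\xi$ \emph{heavy} for $f$ if $w_f(\xi)>D/2$, or equivalently if the slope \eqref{eq:slope} is non-negative. In particular, every point of $\MinResLoc_f$ is heavy.

\begin{lemma}\label{lem:w}
Let $\xi$ be a disk point.
\begin{enumerate}[{\em (i)}]
\item $w_f(\xi)$ equals $\deg_\xi(f)$ if $\xi\prec f(\xi)$, equals $1$ if $f(\xi)\precneqq\xi$, and equals $0$ otherwise.
\item If $w_f(\xi)>1$ or $f(\xi)\not\prec\xi$, then $w_f(\xi)$ is the number of fixed points of $f$ in $K\cap\sB_\xi$.
\item If $\xi$ is heavy, then $\xi\prec f(\xi)$, $\deg_\xi(f)>D/2$, and $\sB_\xi$ contains more than half of the $D$ fixed points of $f$ in $K$. Hence any two heavy points are comparable.
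\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=\xi_{a,r}$, and recall that $|f-a|_\xi=|z-a|_{f(\xi)}$.

(i) If $\xi\prec f(\xi)$, then $|f-a|_\xi\ge r$ and $f-a$ has $\deg_\xi(f)\ge 1$ zeros in $\sB_\xi$. By Fact \ref{fact:poly}(iii), the entry $|f-a|$ remains the maximum as $r$ increases, and $w_f(\xi)=\deg_\xi(f)$. If $f(\xi)\precneqq\xi$, choose the center $a$ in $\sB_{f(\xi)}$. Then $|f-a|_\xi<r$, so $w_f(\xi)=1$. In the remaining case, $\sB_\xi$ and $\sB_{f(\xi)}$ are disjoint. Then $|f-a|_\xi>r$ and $f-a$ has no zero in $\sB_\xi$, so $w_f(\xi)=0$.

(ii) Since $|z-a|_\xi=r$, we have $\max\{r,|f-a|_\xi\}=\max\{r,|f-z|_\xi\}$. Under either hypothesis, this maximum exceeds its first entry just above $\xi$. Now apply Fact \ref{fact:poly}(iii) to $f-z$.

(iii) This follows from (i) and (ii), because $w_f(\xi)>D/2\ge 1$.
\end{proof}

\subsection{The resultant measure and its barycenter}

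\begin{lemma}\label{lem:measure}
Let $\Gamma$ be as in Subsection \ref{sec:defmeasure}. Then $\nu_{f,\Gamma}$ has total mass $1$, and
\begin{enumerate}[{\em (i)}]
\item $(D-1)\cdot\nu_{f,\Gamma}(\sB_\xi)=w_f(\xi)-1$ for every $\xi\in\Gamma\setminus\{\infty\}$,
\item $\BC(\nu_{f,\Gamma})=r_\Gamma(\MinResLoc_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $\Gamma$ so that $\xi$ is a vertex and $h_f$ is affine on every edge. When \eqref{eq:defnu} is summed over a set of vertices, each vertex contributes $1$ and each edge joining two of them contributes $-1$. A tree has one more vertex than it has edges, so the total mass is $1$. For $\vec v\in T_\xi\Gamma$, the same count over the vertices in $U(\vec v)$ has the extra term $-\rd_{\vec v}h_f-1/2$ from the edge leading to $\xi$. Thus
\begin{gather*}
 \nu_{f,\Gamma}(U(\vec v))=\tfrac12-\rd_{\vec v}h_f.
\end{gather*}
For $\vec v=\widevec{\xi\infty}$, this and \eqref{eq:slope} give (i).

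As $w_f=D$ near $\infty$ on $\Gamma$, (i) shows that $\infty\notin\BC(\nu_{f,\Gamma})$. By the displayed formula and convexity, $\BC(\nu_{f,\Gamma})$ is therefore the minimum locus of $h_f$ on $\Gamma\setminus\{\infty\}$. This gives (ii) if $\MinResLoc_f$ meets $\Gamma$. Otherwise $r_\Gamma(\MinResLoc_f)$ is a single point, through which every path from $\MinResLoc_f$ to $\Gamma$ passes. By convexity, $h_f$ increases strictly along such a path once it has left $\MinResLoc_f$, and (ii) follows again.
\end{proof}

\section{Trucco's trees and the masses of balls}\label{sec:tree}

From now on, $P\in K[z]$ has degree $d>1$. Put $m(\xi):=\mu_P(\sB_\xi)$. By $P^*\mu_P=d\cdot\mu_P$ and Fact \ref{fact:poly}(ii),
\begin{gather}\label{eq:mass}
 d^j\,m(\xi)=\deg_\xi(P^j)\cdot m(P^j(\xi))\quad\text{for all }\xi\in\sP^1\text{ and }j\ge 0.
\end{gather}

\subsection{The base point}\label{sec:base}
After moving a fixed point to $0$ and rescaling, we may assume that
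\begin{gather*}
 P(z)=c\prod_{i=1}^d(z-a_i),\qquad a_1=0,\qquad\max\{|c|^{-1},|a_1|,\ldots,|a_d|\}=1.
\end{gather*}
Then $|c|\ge 1$, and
\begin{gather}\label{eq:escape}
 P(\xi_{0,r})=\xi_{0,|c|r^d}\quad\text{if }r\ge 1,\qquad |z|_{P(x)}=|c|\,|z|_x^d\quad\text{if }|z|_x>1.
\end{gather}
So all iterated preimages of $\xi_g$ lie in $\sB_{\xi_g}$, and $m(\xi_g)=1$. If $|c|=1$, then $P^*\delta_{\xi_g}=d\cdot\delta_{\xi_g}$, whence $\mu_P=\delta_{\xi_g}$. If $|c|>1$, then $|a_i|=1$ for some $i$. Each of the disjoint intervals $(0,\xi_g)$ and $(a_i,\xi_g)$ then contains a preimage of $\xi_g$, at which $m>0$ by \eqref{eq:mass}. In both cases, $\xi_g$ is the least point at which $m=1$. Therefore
\begin{gather*}
 \xi_P=\xi_g\quad\text{and}\quad\Gamma_0=\{\xi:m(\xi)=1\}.
\end{gather*}
We also see that $P^{-1}(\xi_P)=\{\xi_P\}$ if $P$ is simple, and that $\xi_P\precneqq P(\xi_P)$ if it is not.

Let $\sK_P$ be the set of points whose forward orbits stay in $\sB_{\xi_P}$. It is forward invariant and contains $\sJ_P$. By \eqref{eq:escape}, all other orbits tend to $\infty$. Hence $\sK_P$ contains every $x\ne\infty$ with $P^j(x)\prec x$ for some $j\ge 1$, and in particular all periodic points in $K$.

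\subsection{Local degrees on Trucco's trees}
By Fact \ref{fact:poly}, $\sL_n:=P^{-n}(\xi_P)$ is a finite set of pairwise incomparable type II points, and $\Gamma_n=\bigcup_{\ell\in\sL_n}[\ell,\infty]$. By \eqref{eq:escape}, $\xi\prec P(\xi)$ on $\Gamma_0$, so $\Gamma_n\subset\Gamma_{n+1}$. Moreover,
\begin{gather}\label{eq:ontree}
 \deg_\xi(P^j)=d^j\,m(\xi)\quad\text{and}\quad\xi\prec P^j(\xi)\qquad\text{for all }\xi\in\Gamma_j,\ j\ge 0.
\end{gather}
The equality is \eqref{eq:mass}. It gives $m(\xi)>0$, so $\xi$ is comparable with $\xi_P$. Thus either $\xi\in\Gamma_0$ or $\xi\prec\xi_P\prec P^j(\xi)$, which proves the second assertion.

\begin{lemma}\label{lem:key}
Let $P$ be non-simple and $j\ge 1$. If $\sB_\xi$ meets $\sK_P$ and $\deg_\xi(P^j)>(d-1)^j$, then $\xi\in\Gamma_{j-1}$.
\end{lemma}

\begin{proof}
By multiplicativity, $\deg_\eta(P)=d$ at some $\eta=P^i(\xi)$ with $0\le i<j$. It suffices to show that $\eta\in\Gamma_0$. Suppose not, and pick $x\in\sB_\eta\cap\sK_P$, so that $\eta\in[x,\xi_P)$. Since $P(x)\prec\xi_P\precneqq P(\xi_P)$, the interval $[x,\xi_P)$ also contains a point $\ell\in\sL_1$. The larger of $\eta$ and $\ell$ lies in $\Gamma_1$ and has local degree $d$, so $m=1$ there by \eqref{eq:ontree}. This is impossible strictly below $\xi_P$.
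\end{proof}

\section{Proof of Theorem \ref{thm:support}}\label{sec:support}

In the rest of the paper, we write $f:=P^j$, $D:=d^j$, and $\nu_n:=\nu_{f,\Gamma_n}$. By \eqref{eq:ontree} and Lemma \ref{lem:w}(i), $w_f=D$ on $[\xi_P,\infty)$.

If $P$ is simple, then $\Gamma_n=[\xi_P,\infty]$, and Lemma \ref{lem:measure}(i) gives $\nu_n=\delta_{\xi_P}$, as required.

Let $P$ be non-simple, and consider the measures
\begin{gather*}
 \lambda_n:=\sum_{\ell\in\sL_n}\delta_\ell,\qquad
 \beta_n:=\sum_{v_{\Gamma_n}(\xi)>2}(v_{\Gamma_n}(\xi)-2)\delta_\xi,\qquad
 \omega_n:=\sum_{\ell\in\sL_n}w_f(\ell)\delta_\ell.
\end{gather*}
Counting the leaves of the rooted tree $\Gamma_n\cap\sB_\xi$ gives
\begin{gather}\label{eq:euler}
 \beta_n(\sB_\xi)=\lambda_n(\sB_\xi)-1\quad\text{for all }\xi\in\Gamma_n.
\end{gather}
Let $\xi\in\Gamma_n\setminus\{\infty\}$. Since $\xi_P\precneqq P^{n+1}(\xi)$, we have $\xi\notin\sK_P$, and so $f(\xi)\not\prec\xi$. By Lemma \ref{lem:w}(ii), $w_f(\xi)$ counts the fixed points of $f$ in $K\cap\sB_\xi$. Each fixed point $x\in K$ lies below exactly one point of $\sL_n$, because $P^n(x)\prec\xi_P$. Hence $\omega_n$ has total mass $D$ and $w_f(\xi)=\omega_n(\sB_\xi)$. It follows that
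\begin{gather}\label{eq:decomp}
 (D-1)\cdot\nu_n=\beta_n-\lambda_n+\omega_n,
\end{gather}
since both sides are finitely supported on $\Gamma_n$ and, by Lemma \ref{lem:measure} and \eqref{eq:euler}, agree on $\sB_\xi$ for every $\xi\in\Gamma_n$. Finally, for $\ell\in\sL_n$, Lemma \ref{lem:w}(i) shows that $w_f(\ell)$ is $\deg_\ell(f)$ if $\ell\prec f(\ell)$, and is $0$ otherwise. \qed

\section{Proof of Theorem \ref{thm:bary}}\label{sec:bary}

The points of $\MinResLoc_f$ and the point $\xi_P$ are heavy, hence pairwise comparable, and $\ordRes_f$ increases strictly on $[\xi_P,\infty)$. By Fact \ref{fact:rumely}(i), there are thus type II points $\xi_\infty,\eta_\infty$ with
\begin{gather}\label{eq:vertical}
 \MinResLoc_f=[\xi_\infty,\eta_\infty]\quad\text{and}\quad\xi_\infty\prec\eta_\infty\prec\xi_P.
\end{gather}
Lemma \ref{lem:measure}(ii) now gives
\begin{gather}\label{eq:bc}
 \BC(\nu_n)=[\xi_n,\eta_n],\quad\text{where }\xi_n:=\min\bigl([\xi_\infty,\infty]\cap\Gamma_n\bigr)\text{ and }\eta_n:=\max\{\xi_n,\eta_\infty\}.
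\end{gather}
Since $\xi_P\in\Gamma_n\subset\Gamma_{n+1}$, we have $\xi_{n+1}\prec\xi_n\prec\eta_n\prec\xi_P$.

Let $\xi\in\{\xi_n,\eta_n\}$. If $v_{\Gamma_n}(\xi)=1$, then $\nu_n(\{\xi\})\ge 1/2$ by the definition of the barycenter. If $v_{\Gamma_n}(\xi)>2$, then $\nu_n(\{\xi\})>0$ by Theorem \ref{thm:support}. If $v_{\Gamma_n}(\xi)$ were $2$, then $\nu_n$ would vanish on an open edge around $\xi$ by Theorem \ref{thm:support}. That whole edge would lie in $\BC(\nu_n)$, although $\xi$ is an end point of $\BC(\nu_n)$. Hence $\xi\in\supp\nu_n$. \qed

\section{Proofs of Theorems \ref{thm:minres} and \ref{thm:stationary}}\label{sec:minres}

\subsection{Proof of Theorem \ref{thm:minres}(i)}
We keep the notation of \eqref{eq:vertical} and \eqref{eq:bc}. As $\xi_\infty$ is heavy, $f$ maps $[\xi_\infty,\infty)$ into itself and has local degree at least $2$ there. So for $\xi\in(\xi_\infty,\infty)$ and $k\ge 0$, Fact \ref{fact:poly}(i) gives
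\begin{gather*}
 \rho(\xi_\infty,f^k(\xi))\ge\rho(f^k(\xi_\infty),f^k(\xi))\ge 2^k\rho(\xi_\infty,\xi).
\end{gather*}
Hence $f^k(\xi)\in\Gamma_0$ for large $k$, that is, $(\xi_\infty,\infty)\subset\bigcup_n\Gamma_n$. It follows that $\rho(\xi_n,\xi_\infty)\to 0$, which by \eqref{eq:bc} proves the Hausdorff convergence. It also follows from \eqref{eq:ontree} that the nested compact sets $\sB_\xi\cap\sJ_P$, $\xi\in(\xi_\infty,\infty)$, are non-empty. So is their intersection $\sB_{\xi_\infty}\cap\sJ_P$, and thus $[\xi_\infty,\eta_\infty]\subset\Gamma_\infty$. \qed

\subsection{Proofs of Theorems \ref{thm:minres}(ii) and \ref{thm:stationary}}\label{sec:stationary}
Let $j\ge j_d$. The set $S:=\{\xi:m(\xi)>1/2\}$ is totally ordered, since two balls of mass greater than $1/2$ must meet. We show that $\MinResLoc_f=\{\min S\}\subset\Gamma_{j-1}$.

If $P$ is simple, then $\min S=\xi_P$. In the coordinate of Subsection \ref{sec:base}, $f$ lies in $\cO_K[z]$ and has unit leading coefficient. So $\ordRes_f(\xi_P)=0$, and $\MinResLoc_f=\{\xi_P\}$ by Fact \ref{fact:rumely}(i). Now let $P$ be non-simple.

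\begin{claim}
A disk point $\xi$ is heavy for $f$ if and only if $\xi\in S$. In that case, $\xi\in\Gamma_{j-1}$ and $\rd_{\widevec{\xi\infty}}\ordRes_f>0$.
\end{claim}

\begin{proof}
Suppose that either of the two conditions holds. Then $\sB_\xi$ meets $\sK_P$ and
\begin{gather*}
 \deg_\xi(P^j)>d^j/2\ge(d-1)^j,
\end{gather*}
by Lemma \ref{lem:w}(iii) if $\xi$ is heavy, and by $\sJ_P\subset\sK_P$ and \eqref{eq:mass} if $\xi\in S$. Lemma \ref{lem:key} gives $\xi\in\Gamma_{j-1}\subset\Gamma_j$. So by Lemma \ref{lem:w}(i) and \eqref{eq:ontree},
\begin{gather*}
 w_f(\xi)=d^j\,m(\xi)=d\cdot\deg_\xi(P^{j-1}).
\end{gather*}
The first equality shows that both conditions hold. The second shows that the positive integer $2w_f(\xi)-d^j$ is divisible by $d$, hence greater than $1$. Thus the slope \eqref{eq:slope} is positive.
\end{proof}

Take any $\xi\in\MinResLoc_f$. It is heavy, so $\xi\in S\cap\Gamma_{j-1}$. If $S$ contained a point $\eta\precneqq\xi$, then $(\eta,\xi)\subset S$. By the Claim, $\ordRes_f$ would increase strictly along $(\eta,\xi]$, which is absurd. Hence $\xi=\min S$.

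In both cases, $\xi_*:=\min S$ exists and $\MinResLoc_{P^j}=\{\xi_*\}$ for all $j\ge j_d$. This point is of type II by Fact \ref{fact:rumely}(i), and taking $j=j_d$ shows that it lies in $\Gamma_{j_d-1}$. By Lemma \ref{lem:measure}(ii), $\BC(\nu_n)=\{r_{\Gamma_n}(\xi_*)\}=\{\xi_*\}$ for $n\ge j_d-1$. This proves Theorem \ref{thm:minres}(ii). By Fact \ref{fact:rumely}(ii), Theorem \ref{thm:stationary} holds with the coset $\{M:M(\xi_*)=\xi_g\}$. \qed

\subsection{Example showing that $j_d$ is optimal}\label{sec:example}
There is nothing to show for $d=2$, where $j_d=1$. For $d\ge 3$, we use a variant of the example in \cite[Section 7]{NO}. Leaving aside the normalization of Subsection \ref{sec:base}, let
\begin{gather*}
 P(z)=tz^d+z^{d-1},\quad 0<|t|<1.
\end{gather*}
Then $P(\xi_g)=\xi_g$ and $\deg_{\xi_g}(P)=d-1$, so $m(\xi_g)=0$ by \eqref{eq:mass}. For $1\le j<j_d$, we have $w_f(\xi_g)=(d-1)^j>d^j/2$, so $\xi_g$ is heavy. If $\xi_*\in\MinResLoc_f$, then $\xi_*$ is comparable with $\xi_g$, and $m(\xi_*)>0$ forces $\xi_g\precneqq\xi_*$. By convexity, $\ordRes_f$ is non-decreasing on $[\xi_g,\infty)$, so $\xi_g\in\MinResLoc_f$ too. Hence $\MinResLoc_{P^j}\ne\{\xi_*\}$ whenever $1\le j<j_d$.

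\section{Proof of Theorem \ref{thm:equi}}\label{sec:equi}

The simple case was settled in Section \ref{sec:support}. Let $P$ be non-simple and tame, and put $N_n:=\#\sL_n$. For $n\ge 1$, a point $\ell\in\sL_n$ has $m(\ell)>0$ and does not lie in $\Gamma_{n-1}$, so $\deg_\ell(P^n)\le(d-1)^n$ by Lemma \ref{lem:key}. These degrees add up to $d^n$, whence $N_n\to\infty$. We first show that
\begin{gather}\label{eq:balls}
 \lim_{n\to\infty}\lambda_n(\sB_\xi)/N_n=m(\xi)\quad\text{for every }\xi\in\sP^1.
\end{gather}

By tameness, $\{\xi:\deg_\xi(P)>1\}$ is a finite union of intervals $[x,\infty]$, each of which contains at most one point of $\sL_{n+1}$. So the positive measure
\begin{gather*}
 P^*\lambda_n-\lambda_{n+1}=\sum_{\ell\in\sL_{n+1}}(\deg_\ell(P)-1)\delta_\ell
\end{gather*}
has bounded mass as $n\to\infty$. The same then holds for $(P^s)^*\lambda_n-\lambda_{n+s}$ with $s$ fixed. For $\xi\in\Gamma_s$, we have $\sL_n\subset\sB_{\xi_P}\subset\sB_{P^s(\xi)}$, so Fact \ref{fact:poly}(ii) and \eqref{eq:ontree} give
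\begin{gather*}
 \lambda_{n+s}(\sB_\xi)=d^s\,m(\xi)N_n+O(1)\quad\text{and}\quad N_{n+s}=d^sN_n+O(1).
\end{gather*}
This proves \eqref{eq:balls} on $\bigcup_s\Gamma_s$. If $\xi$ lies in no $\Gamma_s$, then $\lambda_n(\sB_\xi)=0$ for all $n$. Also $m(\xi)=0$, since otherwise $\deg_\xi(P^s)\ge d^sm(\xi)>(d-1)^s$ for large $s$, contradicting Lemma \ref{lem:key}. So \eqref{eq:balls} holds.

In \eqref{eq:decomp}, $\beta_n$ and $\lambda_n$ have disjoint supports and $\omega_n$ has mass $D$. Hence $(D-1)\nu_n^+$ and $(D-1)\nu_n^-$ differ from $\beta_n$ and $\lambda_n$, respectively, by at most $D$ in total variation. By \eqref{eq:euler}, and since $\sB_\xi\cap\Gamma_n=\emptyset$ for $\xi\notin\Gamma_n$, we get
\begin{gather*}
 (D-1)\cdot\nu_n^\pm(\sB_\xi)=\lambda_n(\sB_\xi)+O(1)\quad\text{for every }\xi\in\sP^1,
\end{gather*}
including $\xi=\infty$. By \eqref{eq:balls}, the normalizations of $\nu_n^+$, $\nu_n^-$, and $|\nu_n|$ therefore converge to $\mu_P$ on every ball $\sB_\xi$.

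This implies weak convergence. Indeed, two balls are nested or disjoint, so the uniform closure of the linear span of their indicator functions is an algebra. It contains the constants and the continuous functions $x\mapsto\min\{|z-a|_x,R\}$, for $a\in K$ and $R>0$, whose sublevel sets are balls. These functions separate the points of $\sP^1$. By the Stone--Weierstrass theorem, the algebra contains every continuous function. \qed

\end{document}
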